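\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textsf{#1}}

\begin{document}

\title{Primes with three times as many ones as zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime numbers, binary digits, Hamming distance, Dirichlet polynomials.}
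\subjclass{Primary: 11A63; Secondary: 11N05, 11L40.}

\begin{abstract}
In this paper, we show unconditionally that every sufficiently large $L$-bit
integer is within Hamming distance $0.24L$ of a prime. In particular, infinitely
many primes have at least $76\%$ of their binary digits equal to one. The previous
record was $74.2\%$, due to J\"arviniemi. The proof combines a multiplicative
factorization of a set of digit patterns with a hybrid form of Heath-Brown's sparse
mean value theorem. Under the Riemann hypothesis, a different argument lowers
$0.24$ to $0.228$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we ask how unbalanced the binary expansion of a prime can be.
Primes whose digit sum is near the mean were counted by Drmota, Mauduit and
Rivat~\cite{DMR}, but much less is known about the tails. Naslund~\cite{Naslund}
showed that infinitely many primes have more than twice as many ones as zeros. He
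obtained every proportion of ones below $73.75\%$ by fixing the leading digits and
applying the theorem of Baker, Harman and Pintz~\cite{BHP}.
J\"arviniemi~\cite[Theorem~1.4]{Jarviniemi} raised the proportion to $74.2\%$ by a
computer-assisted sieve. As he observes, the existence of primes in all intervals
of length $\sqrt{x}$ would take Naslund's method only up to $75\%$. Whether
infinitely many primes have three times as many ones as zeros has, to our knowledge,
remained open. We shall show that they do.

An $L$-bit integer is an integer in $[2^{L-1},2^{L})$. The Hamming distance
$\dist(m,n)$ is the number of positions at which the binary expansions of $m$ and
$n$ differ.

\begin{theorem}[Primes with unbalanced digits]\label{thm:digits}
For $d\in\{0,1\}$ and all sufficiently large $L$, there is an $L$-bit prime with at
least $0.76L$ binary digits equal to $d$.
\end{theorem}

The words $11\ldots1$ and $10\ldots0$ play no special role. We bound the covering
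radius of the primes viewed as a binary code, a quantity singled out as difficult
by Shi, Luca and Sol\'e~\cite[Section~5]{SLS}, and we also get many primes.

\begin{theorem}[Covering radius of the primes]\label{thm:cover}
For all sufficiently large $L$ and every $L$-bit integer $n_{0}$, at least
$2^{3L/5}$ of the $L$-bit primes $p$ satisfy $\dist(p,n_{0})\le0.24L$.
\end{theorem}

These theorems are unconditional. If one assumes the Riemann hypothesis and inserts
Selberg's bound~\cite{Selberg} for the squares of prime gaps into J\"arviniemi's
argument, one gets the constant
\[
\frac12-\frac{\log2}{2\log(2+\sqrt3)}=0.2368\ldots
\]
in place of $0.24$. This conditional constant can be improved as well.

\begin{theorem}\label{thm:RH}
Assume the Riemann hypothesis for $\zeta(s)$. For all sufficiently large $L$ and
every $L$-bit integer $n_{0}$, there is an $L$-bit prime $p$ with
$\dist(p,n_{0})\le0.228L$.
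\end{theorem}

\begin{remark*}
Pintz~\cite{Pintz} refers to an announced proof of the Riemann hypothesis. We have
not examined it, and so we keep the hypothesis in the statement of
Theorem~\ref{thm:RH}. The covering radius is presumably $o(L)$, which our methods do
not approach.
\end{remark*}

Theorems~\ref{thm:digits} and~\ref{thm:cover} follow from an asymptotic formula,
stated as Theorem~\ref{thm:PNT} below, for the primes in the following sets.

\begin{definition}\label{def:adm}
Let $g\ge2$ and $k\ge1$ be integers, $0<\delta\le\frac12$ and $x\coloneqq g^{30k}$.
A set
\[
\cA=\Bigl\{b_{0}x+\sum_{0\le i<30k}d_{i}g^{i}\Bigm|d_{i}\in\cD_{i}\Bigr\}
\]
with an integer $1\le b_{0}<g^{30}$ and $\cD_{i}\subseteq\{0,\ldots,g-1\}$ is
\emph{admissible} if
\[
\begin{array}{ll}
\#\cD_{i}=1&\text{for }0\le i<3k,\\
\#\cD_{i}\ge g^{3/8}&\text{for }3k\le i<11k\text{ and }26k\le i<30k,\\
\#\cD_{i}\ge g^{1/2+\delta}&\text{for }11k\le i<14k,\\
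\#\cD_{i}=g&\text{for }14k\le i<26k,
\end{array}
\]
the element of $\cD_{0}$ is coprime to $g$, and $\cD_{i}$ contains two consecutive
integers for each $i\ge3k$. In particular, $\#\cA\ge x^{3/5+\delta/10}$.
\end{definition}

Such a set is a union of arithmetic progressions with only $x^{2/5}$ terms. Like
Yu~\cite{Yu}, Heath-Brown~\cite{HB:smooth} and J\"arviniemi~\cite{Jarviniemi}, we
encode the pieces by a sparse Dirichlet polynomial. In those works the polynomial is
arbitrary, so all of it goes to one side of the Cauchy--Schwarz inequality. The new
point is that ours is a product of two large factors and many factors of bounded
size. We share these between the two variables of a bilinear sum according to their
lengths. This gives the whole Type~II range $[x^{2/5},x^{3/5}]$, and no sieve is
needed.

Section~\ref{sec:exp} contains the factorization and pointwise bounds for the
factors, and Section~\ref{sec:hybrid} contains the mean value theorem. They are
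combined in Section~\ref{sec:bilinear} to estimate the Type~I and Type~II sums. We
count primes in admissible sets in Section~\ref{sec:PNT} and deduce
Theorems~\ref{thm:digits} and~\ref{thm:cover} in Section~\ref{sec:app}.
Section~\ref{sec:RH}, which can be read independently, proves Theorem~\ref{thm:RH}.

\section{Notation}\label{sec:notation}

As usual, $p$ is a prime, and $\Lambda$, $\mu$, $\varphi$ are the functions of von
Mangoldt, M\"obius and Euler. We write $e(\theta)\coloneqq\exp(2\pi i\theta)$,
$[\theta]$ for the integer part and $\|\theta\|$ for the distance to $\Z$. The
symbol $\E$ denotes the average over a finite set. The binary entropy and the Mellin
transform are
\[
H(\alpha)\coloneqq-\alpha\log_{2}\alpha-(1-\alpha)\log_{2}(1-\alpha),\qquad
\widetilde{w}(s)\coloneqq\int_{0}^{\infty}w(u)u^{s-1}\,du .
\]
The positive constant $c$ and the arbitrarily small $\eps>0$ may change between
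occurrences.

In Sections~\ref{sec:exp}, \ref{sec:bilinear} and~\ref{sec:PNT}, the set $\cA$ is
admissible and $k$ is large in terms of $g$ and $\delta$. Constants there may depend
on $g$, $\delta$ and $\eps$, but not on $k$, $b_{0}$ or the sets $\cD_{i}$.

\section{Exponential sums with restricted digits}\label{sec:exp}

\subsection{Large values}
For $3k\le j<j+m\le30k$, put
\[
F_{j,m}(\theta)
\coloneqq\E_{d_{j},\ldots,d_{j+m-1}}e\Bigl(\theta\sum_{0\le i<m}d_{j+i}g^{i}\Bigr)
=\prod_{0\le i<m}f_{j+i}(g^{i}\theta),\qquad
f_{i}(\theta)\coloneqq\E_{d\in\cD_{i}}e(d\theta),
\]
where each $d_{i}$ runs over $\cD_{i}$. This product formula and the bound
\eqref{eq:twoterm} are used for position-dependent digital functions by Bhowmik and
Suzuki~\cite[Lemmas~3 and~5]{BS}. For moments of such products, compare
Maynard~\cite{Maynard}.

\begin{lemma}\label{lem:large}
For $\eps>0$ there is $\lambda=\lambda(g,\eps)>0$ such that
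$|F_{j,m}(\theta)|\le g^{-\lambda m}$ unless $\theta$ lies modulo $1$ in one of at
most $g^{1+\eps m}$ intervals of the form $[hg^{-m},(h+1)g^{-m})$.
\end{lemma}

\begin{proof}
We separate two consecutive elements of $\cD_{i}$ and use
$|1+e(\theta)|\le2-8\|\theta\|^{2}$ to get
\begin{equation}\label{eq:twoterm}
|f_{i}(\theta)|\le1-8\|\theta\|^{2}/g .
\end{equation}
Let $0.h_{1}h_{2}\ldots$ be the base-$g$ expansion of $\theta\in[0,1)$. If
$h_{i+1}\ne h_{i+2}$, then $\|g^{i}\theta\|\ge g^{-2}$, and so
$|f_{j+i}(g^{i}\theta)|\le\varrho\coloneqq1-8g^{-5}$. Choose $r$ with
$1+g\varrho^{r}\le g^{\eps/2}$. Summing over $h_{1},\ldots,h_{m}$, we obtain
\[
\sum_{0\le h<g^{m}}\ \sup_{h\le g^{m}\theta<h+1}|F_{j,m}(\theta)|^{r}
\le g(1+g\varrho^{r})^{m-1}\le g^{1+\eps m/2}.
\]
The lemma follows with $\lambda=\eps/(2r)$.
\end{proof}

\subsection{The factorization}
Put
\[
q\coloneqq g^{14k},\qquad q_{1}\coloneqq g^{11k},\qquad
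Y\coloneqq g^{26k},\qquad T_{1}\coloneqq g^{k}.
\]
Let $a_{0}<g^{3k}$ be the integer formed by the $3k$ fixed digits, and let
$\overline{a_{0}}$ be its inverse modulo $q$. With $d_{i}$ running over $\cD_{i}$,
define
\begin{gather*}
\cU\coloneqq\Bigl\{a_{0}+\sum_{3k\le i<11k}d_{i}g^{i}\Bigr\},\qquad
\cV\coloneqq\Bigl\{\sum_{11k\le i<14k}d_{i}g^{i}\Bigr\},\\
\cB\coloneqq\Bigl\{b_{0}g^{4k}+\sum_{0\le i<4k}d_{26k+i}g^{i}\Bigr\}.
\end{gather*}
Then $\cA$ is the disjoint union of the progressions
\begin{equation}\label{eq:progressions}
\{n\mid bY\le n<(b+1)Y,\ n\equiv a+v\ (\mathrm{mod}\ q)\}
\qquad(a\in\cU,\ v\in\cV,\ b\in\cB),
\end{equation}
each with $Y/q=x^{2/5}$ terms. For a character $\chi$ modulo $q$ and real $t$, let
\begin{align*}
A(\chi)&\coloneqq\E_{a\in\cU}\overline{\chi}(a),&
B(t)&\coloneqq\E_{b\in\cB}\int_{0}^{1}(b+y)^{it}\,dy,\\
C_{i}(\chi)&\coloneqq\E_{d\in\cD_{i}}\overline{\chi}(1+\overline{a_{0}}dg^{i}),&
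C(\chi)&\coloneqq\prod_{11k\le i<14k}C_{i}(\chi).
\end{align*}
All of these have modulus at most $1$. We denote by $\cX_{1}$ the group of
characters modulo $q_{1}$. It consists of the characters modulo $q$ that are trivial
on $1+q_{1}\Z$.

The next two lemmas use the fact that a character of powerful modulus is additive
near $1$, which is the simplest case of Postnikov's formula~\cite{Postnikov}.

\begin{lemma}\label{lem:factor}
We have
\[
\E_{a\in\cU}\E_{v\in\cV}\overline{\chi}(a+v)=A(\chi)C(\chi).
\]
Moreover, for $\eps>0$ there is $\eta_{2}=\eta_{2}(g,\eps)>0$ such that the
characters with $|C(\chi)|>x^{-\eta_{2}}$ lie in $O(x^{\eps})$ cosets of $\cX_{1}$.
\end{lemma}

\begin{proof}
Let $v=\sum d_{i}g^{i}\in\cV$ and $a\in\cU$. Since $q$ divides both $q_{1}^{2}$ and
$(a-a_{0})v$, we have
\begin{equation}\label{eq:factor}
a\prod_{11k\le i<14k}(1+\overline{a_{0}}d_{i}g^{i})
\equiv a(1+\overline{a_{0}}v)\equiv a+v\pmod{q}.
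\end{equation}
This gives the first claim. For the same reason, the map
$y\mapsto\overline{\chi}(1+\overline{a_{0}}q_{1}y)$ is an additive character
$e(\xi y/g^{3k})$. The map $\chi\mapsto\xi\bmod g^{3k}$ is a homomorphism with
kernel $\cX_{1}$, and $C(\chi)=F_{11k,3k}(\xi/g^{3k})$. The second claim now follows
from Lemma~\ref{lem:large}.
\end{proof}

\subsection{The $L^{\infty}$-bounds}
To bound $A$ and $B$, we linearize the phase on one block of digits and let another
block move the resulting frequency. This is Kaufman's method~\cite{Kaufman} for
nonlinear images of self-similar measures.

\begin{lemma}\label{lem:sup}
There is $\eta_{1}=\eta_{1}(g)>0$ such that
\[
A(\chi)\ll x^{-\eta_{1}}\quad\text{for }\chi\notin\cX_{1},\qquad
B(t)\ll x^{-\eta_{1}}\quad\text{for }|t|\ge T_{1}.
\]
\end{lemma}

\begin{proof}
We regard the digits $d_{i}$ as independent uniform random variables.

\step{The sum $A$.}
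Let $J$ be least such that $\chi$ is trivial on $1+g^{J}\Z$, so that $11k<J\le14k$.
Since $2(J-4k)\ge J$, there is an integer $h$ with
\[
\overline{\chi}(1+g^{J-4k}z)=e(hz/g^{4k})\qquad(z\in\Z),
\]
and $g\nmid h$ by the minimality of $J$. Write $a\in\cU$ as $a'+g^{J-4k}z$, where
$z$ is formed by the digits of $a$ in the positions
$[J-4k,J-3k)\subseteq[7k,11k)$. Averaging over $z$ gives
\[
|A(\chi)|\le\E_{a'}|F_{J-4k,k}(\theta)|,\qquad
\theta\coloneqq h\overline{a'}/g^{4k},
\]
where $\overline{a'}$ is the inverse of $a'$ modulo $g^{4k}$. As
$a'\equiv a_{0}\pmod{g^{3k}}$, all values of $\theta$ lie in one coset of
$g^{-k}\Z$. So at most $g^{1+\eps k}$ of its values modulo $1$ are exceptional in
Lemma~\ref{lem:large}.

Choose a prime power $p^{\nu}$ exactly dividing $g$ with $p^{\nu}\nmid h$. The value
of $\theta$ modulo $1$ determines $a'$ modulo $p^{(4k-1)\nu+1}$. Hence, for each
$3k\le i<4k$, this value and the digits below position $i$ determine $d_{i}$ modulo
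$p$. This excludes one of two consecutive elements of $\cD_{i}$. Each value of
$\theta$ therefore has probability at most $(1-1/g)^{k}$, and
\[
|A(\chi)|\le g^{-\lambda k}+g^{1+\eps k}(1-1/g)^{k}.
\]
It suffices to choose $\eps$ with $g^{\eps}(1-1/g)<1$.

\step{The sum $B$.}
Put $m\coloneqq[k/4]$, $J\coloneqq\min(4k,[\log_{g}|t|])\ge k$ and
$u\coloneqq|t|g^{-J}\ge1$. If $u>g^{m/8}$, then $J=4k$, and integrating over $y$
gives $B(t)\ll g^{4k}/|t|\le g^{-m/8}$.

Suppose that $u\le g^{m/8}$, and fix $y$. Write $b+y=b'+g^{4k-J}z$, where $z<g^{m}$
is formed by the digits of $b$ in the positions $[4k-J,4k-J+m)$. Since
$b'\asymp g^{4k}$, we have
\[
t\log(b+y)=t\log b'+2\pi\theta z+O(ug^{2m-J}),\qquad
\theta\coloneqq\frac{tg^{4k-J}}{2\pi b'}.
\]
The error is $O(g^{-m})$, so that
\[
\Bigl|\E_{b\in\cB}(b+y)^{it}\Bigr|\le\E_{b'}|F_{30k-J,m}(\theta)|+O(g^{-m}).
\]
We apply Lemma~\ref{lem:large} with $\eps=\frac18$. Since $\theta\ll u$ and
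$|d\theta/db'|\gg g^{-4k}$, the exceptional $b'$ lie in $O(ug^{m/8})$ intervals of
length $O(g^{4k-m})$. Each interval allows $O(1)$ strings of digits in the positions
$[4k-m,4k)$ of $b$, and these positions are disjoint from those of $z$. Each string
has probability at most $g^{-3m/8}$. The exceptional $b'$ thus have probability
$O(g^{-m/8})$, and $B(t)\ll g^{-\lambda m}+g^{-m/8}$.
\end{proof}

\section{A hybrid mean value bound}\label{sec:hybrid}

For $q=1$, the following lemma is essentially Theorem~4\,(iii) of
Heath-Brown~\cite{HB:smooth}. We adapt his argument to include characters.

\begin{lemma}\label{lem:hybrid}
Let $q$ be any positive integer, $T,M\ge1$ and $Q\coloneqq qT$. Consider a set of
$R\ge1$ pairs $(a,b)\in(\Z/q\Z)^{\times}\times\mathbb{R}_{>0}$ in which distinct
pairs with the same $a$ satisfy $|\log(b/b')|\ge1/T$. Put
\[
U(\chi,t)\coloneqq\frac1R\sum_{(a,b)}\omega_{a,b}\,\overline{\chi}(a)b^{it}.
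\]
For $|\omega_{a,b}|\le1$ and $|c_{m}|\le1$, we have
\begin{equation}\label{eq:hybrid}
\sum_{\chi\bmod q}\int_{-T}^{T}|U(\chi,t)|^{2}
\Bigl|\sum_{m\le M}c_{m}\chi(m)m^{-it}\Bigr|^{2}dt
\ll M^{2}+\frac{Q^{1+\eps}M}{\min(R,Q^{1/3})},
\end{equation}
with a constant depending only on $\eps$.
\end{lemma}

\begin{proof}
If $R>Q^{1/3}$, then $U$ is the average of the corresponding sums over all subsets
of size $[Q^{1/3}]$. By convexity, we may therefore assume that $R\le Q^{1/3}$.

Let $\Delta(y)\coloneqq\max(0,1-T|y|)$. Then
$\Delta(y)=\int_{\mathbb{R}}K(t)e^{ity}\,dt$, where the Fej\'er kernel $K$ is
nonnegative and $K(t)\gg1/T$ for $|t|\le T$. Define
\begin{align}
J(M)&\coloneqq\frac{1}{\varphi(q)}\sum_{\chi}\int_{\mathbb{R}}
\Bigl|\sum_{(a,b)}\overline{\chi}(a)b^{it}\Bigr|^{2}
\Bigl|\sum_{m\le M}\chi(m)m^{-it}\Bigr|^{2}K(t)\,dt\label{eq:Jint}\\
&=\sum_{(a,b),(a',b')}\
\sum_{\substack{m,m'\le M,\ (mm',q)=1\\a'm\equiv am'\ (\mathrm{mod}\ q)}}
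\Delta\Bigl(\log\frac{bm'}{b'm}\Bigr).\label{eq:Jsum}
\end{align}
The spacing condition gives $J(1)=R$. All terms of \eqref{eq:Jsum} are nonnegative,
so inserting coefficients of modulus at most $1$ does not increase \eqref{eq:Jint}.
Hence the left side of \eqref{eq:hybrid} is $O(QR^{-2}J(M))$. Writing
$j(M)\coloneqq J(M)/(RM)$, we have to show that
\begin{equation}\label{eq:goal}
j(M)\ll Q^{\eps}+RM/Q .
\end{equation}

Let $J_{0}(V)$ be the part of the sum \eqref{eq:Jsum} for $J(V)$ with $(m,m')=1$ and
$\max(m,m')>V/2$. Extracting the greatest common divisor of $m$ and $m'$, we get
\[
J(M)\le\sum_{V}\frac{2M}{V}J_{0}(V),
\]
where $V$ runs over the powers of $2$ in $[1,2M)$. Fix $(a,b)$ and $(a',b')$. If
$(m_{1},m_{1}')$ and $(m_{2},m_{2}')$ are distinct pairs contributing to $J_{0}(V)$,
then $m_{1}m_{2}'-m_{2}m_{1}'$ is a nonzero multiple of $q$. The numbers
$\log(m/m')$ are therefore spaced by at least $q/V^{2}$, and they lie in an interval
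of length $2/T$. Thus
\[
J_{0}(V)\le R^{2}(1+2V^{2}/Q).
\]
We use this for $V>R$, and $J_{0}(V)\le J(V)$ for $V\le R$. For every $M\ge1$, this
gives
\begin{equation}\label{eq:recursion}
j(M)\ll1+RM/Q+j^{*}\log2R,\qquad j^{*}\coloneqq\sup_{1\le V\le R}j(V).
\end{equation}

Now let $1\le V\le R$. The square of $\sum_{m\le V}\chi(m)m^{-it}$ has length at
most $V^{2}$ and coefficients $O(Q^{\eps})$. The Cauchy--Schwarz inequality in
\eqref{eq:Jint} therefore gives $J(V)^{2}\ll Q^{\eps}J(1)J(V^{2})$, that is,
$j(V)^{2}\ll Q^{\eps}j(V^{2})$. Since $RV^{2}\le Q$, it follows from
\eqref{eq:recursion} that $(j^{*})^{2}\ll Q^{\eps}(1+j^{*})$. Hence
$j^{*}\ll Q^{\eps}$, and \eqref{eq:recursion} yields \eqref{eq:goal}.
\end{proof}

\section{The Type I and Type II sum estimates}\label{sec:bilinear}

We return to the notation of Section~\ref{sec:exp}. Take $\eta_{1}$ from
Lemma~\ref{lem:sup}, and take $\eta_{2}$ from Lemma~\ref{lem:factor} with
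$\eps=\eta_{1}/2$. Put
\[
S\coloneqq\lceil8/\delta\rceil,\qquad
\eta\coloneqq\min\Bigl(\frac{\eta_{1}}{8},\frac{\eta_{2}}{4S},\frac1{100}\Bigr),
\qquad T\coloneqq g^{4k}x^{\eta}.
\]
We then have
\begin{equation}\label{eq:sizes}
qT=x^{3/5+\eta},\qquad q_{1}T=x^{1/2+\eta},\qquad q_{1}T_{1}=x^{2/5}.
\end{equation}
Among the pairs $(\chi,t)$ with $\chi$ modulo $q$ and $|t|\le T$, let $\fM$ consist
of those with $\chi\in\cX_{1}$ and $|t|\le T_{1}$, and let $\fm$ consist of the
others. An integral over a set of pairs means a sum over $\chi$ and an integral over
$t$.

By a \emph{polynomial of length $M$}, where $1\le M\ll x$, we mean a sum
$P(\chi,t)=\sum_{m\asymp M}c_{m}\chi(m)m^{-1-it}$ with $c_{m}\ll x^{\eps}$. For
each of the three families in \eqref{eq:sizes}, with $Q$ the corresponding product,
Lemma~\ref{lem:hybrid} reads
\begin{equation}\label{eq:MV}
\int|UP|^{2}\ll x^{\eps}\Bigl(1+\frac{Q}{M\min(R,Q^{1/3})}\Bigr).
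\end{equation}
This includes the case $U=1$, $R=1$.

Fix a smooth $\psi$ supported in $[\frac12,2]$ with $\sum_{i\ge0}\psi(u/2^{i})=1$
for $u\ge1$. A polynomial of length $N$ is \emph{smooth} if its coefficients are
$\psi(n/N)n^{-iv}$ or $\psi(n/N)n^{-iv}\log n$ for some real $|v|\le x^{1/60}$.

\begin{lemma}\label{lem:smooth}
If $P$ has length $N$ and is a product of one or two smooth polynomials, then
\[
\int_{\fm}|P|^{2}\ll x^{3/5+\eta+\eps}N^{-1}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a smooth polynomial of length $N_{1}$. We use Mellin inversion and move
the contour to the critical line. There is a pole only for principal $\chi$. On
$\fm$ we then have $|t+v|\ge T_{1}/2$, so the residue is negligible. Thus
\[
Z(\chi,t)\ll\frac{\log x}{N_{1}^{1/2}}\int_{\mathbb{R}}
\frac{|L(\frac12+i(t+v+u),\chi)|}{1+u^{4}}\,du+x^{-10}\qquad\text{on }\fm .
\]
By \cite[Theorem~10.1]{Montgomery}, summed over the conductors dividing $q$, we have
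\[
\sum_{\chi\bmod q}\int_{-T'}^{T'}|L(\tfrac12+it,\chi)|^{4}\,dt\ll(qT')^{1+\eps}
\qquad(T'\ge2).
\]
H\"older's inequality now gives $\int_{\fm}|Z|^{4}\ll x^{\eps}qTN_{1}^{-2}$. The
lemma follows by the Cauchy--Schwarz inequality, where we use $\int_{\fm}1\ll qT$ if
there is only one factor.
\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $P_{1}$ and $P_{2}$ be polynomials of lengths $M$ and $N$ with $MN\asymp x$.
Assume one of the following.
\begin{itemize}
\item \textup{Type I:} $N\gg x^{3/5}$, and $P_{2}$ is a product of one or two smooth
polynomials.
\item \textup{Type II:} $x^{1/2}\ll N\ll x^{3/5}$.
\end{itemize}
Then
\[
\int_{\fm}|ABCP_{1}P_{2}|\ll x^{-2\eta}.
\]
\end{lemma}

\begin{proof}
Put $(\Theta,W)\coloneqq(Nx^{-3/5},1)$ for Type~I and
$(\Theta,W)\coloneqq(1,x^{3/5}/N)$ for Type~II. In both cases,
\begin{equation}\label{eq:Theta}
1\ll W\ll x^{1/10},\qquad1+x^{2/5}W/M\ll\Theta .
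\end{equation}
We divide $\fm$ into three parts. In each part one factor is small, and the others
are enough for the mean values.

\step{Part 1: $|C(\chi)|\le x^{-\eta_{2}}$.}
Partition the positions $11k\le i<14k$ into $S$ blocks, each with at most $\delta k$
positions. For each $\chi$ in this part, some block $I$ satisfies
\begin{equation}\label{eq:spare}
\prod_{i\in I}|C_{i}(\chi)|\le x^{-\eta_{2}/S}.
\end{equation}
We fix $I$ and estimate the contribution of the characters satisfying
\eqref{eq:spare}.

Give $A$, $B$ and $C_{i}$ the \emph{sizes} $\#\cU\ge x^{1/10}$,
$\#\cB\ge x^{1/20}$ and $\#\cD_{i}\le g$, and let sizes multiply. Any product $U$ of
distinct factors satisfies \eqref{eq:MV} with $Q=qT$ and with $R$ equal to its size.
Indeed, distinct choices of digits give distinct pairs in Lemma~\ref{lem:hybrid}, by
the computation \eqref{eq:factor}. If $B$ occurs, we first fix $y$ by convexity, and
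the numbers $\log(b+y)$ have spacing $\gg g^{-4k}$, which exceeds $1/T$.

The product of the $C_{i}$ with $i\notin I$ has size at least
\[
g^{(3-\delta)(1/2+\delta)k}\ge g^{3k/2}=x^{1/20}.
\]
Its factors have bounded size, so it has a subproduct of size $\asymp W'$ whenever
$1\ll W'\ll x^{1/20}$. For Type~I, let $U_{2}\coloneqq1$. For Type~II with
$W\le x^{1/20}$, let $U_{2}$ be a subproduct of size $\asymp W$. For Type~II with
$W>x^{1/20}$, let $U_{2}$ be $B$ times a subproduct of size $\asymp Wx^{-1/20}$. Let
$U_{1}$ be the product of the factors of $AB\prod_{i\notin I}C_{i}$ not used in
$U_{2}$. In all cases the sizes of $U_{1}$ and $U_{2}$ satisfy
\[
R_{1}\gg x^{1/5}/W,\qquad R_{2}\gg W .
\]
Since $(qT)^{1/3}\ge x^{1/5}$, we get from \eqref{eq:MV} and \eqref{eq:Theta} that
\[
\int_{\fm}|U_{1}P_{1}|^{2}\ll x^{\eta+\eps}\Theta,\qquad
\int_{\fm}|U_{2}P_{2}|^{2}\ll x^{\eta+\eps}\Theta^{-1},
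\]
where the second bound is Lemma~\ref{lem:smooth} for Type~I. By \eqref{eq:spare} and
the Cauchy--Schwarz inequality, this part contributes
$O(x^{\eta+\eps-\eta_{2}/S})$.

\step{Part 2: $|C(\chi)|>x^{-\eta_{2}}$ and $|t|>T_{1}$.}
By Lemma~\ref{lem:factor}, the characters lie in $O(x^{\eta_{1}/2})$ cosets
$\chi_{1}\cX_{1}$. Let $\fm_{1}$ be the subset of $\fm$ belonging to one coset.
After absorbing $\chi_{1}$ into the coefficients, we may use \eqref{eq:MV} with
modulus $q_{1}$ and $Q=x^{1/2+\eta}$. The elements of $\cU$ are distinct modulo
$q_{1}$, and so
\begin{equation}\label{eq:coset}
\int_{\fm_{1}}|AP_{1}|^{2}\ll x^{\eta+\eps}\Bigl(1+\frac{x^{2/5}}{M}\Bigr)
\ll x^{\eta+\eps}\Theta,\qquad
\int_{\fm_{1}}|P_{2}|^{2}\ll x^{\eta+\eps}\Theta^{-1}.
\end{equation}
The second bound follows from Lemma~\ref{lem:smooth} for Type~I and from
$N\gg x^{1/2}$ for Type~II. Since $B(t)\ll x^{-\eta_{1}}$ by Lemma~\ref{lem:sup},
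this part contributes $O(x^{\eta+\eps-\eta_{1}/2})$.

\step{Part 3: $|C(\chi)|>x^{-\eta_{2}}$ and $|t|\le T_{1}$.}
Here $\chi\notin\cX_{1}$ by the definition of $\fm$, so that
$A(\chi)\ll x^{-\eta_{1}}$. On each of the same cosets, \eqref{eq:MV} with
$Q=q_{1}T_{1}=x^{2/5}$ bounds the integral of $|P_{1}|^{2}$ over $|t|\le T_{1}$ by
$O(x^{\eps}\Theta)$. With the second bound in \eqref{eq:coset}, this part also
contributes $O(x^{\eta+\eps-\eta_{1}/2})$.

By the choice of $\eta$, all three contributions are $O(x^{-3\eta+\eps})$.
\end{proof}

\section{Primes in admissible sets}\label{sec:PNT}

Fix a smooth function $w$ supported in $[\frac12,2g^{30}]$ and equal to $1$ on
$[1,g^{30}]$. Put
\[
P_{\Lambda}(\chi,t)\coloneqq\sum_{n}\Lambda(n)\chi(n)w(n/x)n^{-1-it}.
\]

\begin{lemma}\label{lem:minor}
We have $\int_{\fm}|ABCP_{\Lambda}|\ll x^{-\eta}$.
\end{lemma}

\begin{proof}
Heath-Brown's identity~\cite{HB:identity} states that, for $n\le z^{10}$,
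\[
\Lambda(n)=\sum_{j=1}^{10}(-1)^{j-1}\binom{10}{j}
\sum_{\substack{m_{1}\cdots m_{j}n_{1}\cdots n_{j}=n\\m_{1},\ldots,m_{j}\le z}}
\mu(m_{1})\cdots\mu(m_{j})\log n_{1}.
\]
We take $z=(2g^{30}x)^{1/10}$, localize each variable with $\psi$, and separate the
variables by
\[
w(n/x)=\frac1{2\pi}\int_{\mathbb{R}}\widetilde{w}(iv)(n/x)^{-iv}\,dv .
\]
The range $|v|>x^{1/60}$ is negligible. For each remaining $v$, we are left with
$O((\log x)^{20})$ products of at most $20$ polynomials, whose lengths $N_{i}\ge1$
have product $X\asymp x$. Call a factor \emph{long} if $N_{i}>X^{1/5}$. Long factors
are smooth, because $2z<X^{1/5}$. It suffices to show that
Lemma~\ref{lem:bilinear} applies to every product.

If some subproduct has length in $[X^{2/5},X^{3/5}]$, we take $P_{2}$ to be the
longer of it and its complement, and we have Type~II. Suppose that there is no such
subproduct. Then a subproduct shorter than $X^{2/5}$ remains so when a factor that
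is not long is attached. Hence the product of all long factors has length greater
than $X^{3/5}$. If there is only one long factor, we take it as $P_{2}$. Otherwise,
two long factors have total length greater than $X^{2/5}$, hence greater than
$X^{3/5}$, and we take their product as $P_{2}$. In both cases we have Type~I.
\end{proof}

\begin{lemma}\label{lem:major}
We have
\[
\frac1{2\pi}\int_{\fM}A(\chi)B(t)C(\chi)Y^{it}P_{\Lambda}(\chi,t)
=1+O\bigl(\exp(-c(\log x)^{1/5})\bigr).
\]
\end{lemma}

\begin{proof}
Let $\rho=\beta+i\gamma$ run over the nontrivial zeros of $L(s,\chi)$. The explicit
formula gives
\[
P_{\Lambda}(\chi,t)=\mathbf{1}_{\chi=\chi_{0}}\widetilde{w}(-it)x^{-it}
-\sum_{\rho}\widetilde{w}(\rho-1-it)x^{\rho-1-it}+O(x^{-1+\eps}).
\]
For the principal character $\chi_{0}$ we have $A=C=1$. By the rapid decay of
$\widetilde{w}$ and Mellin inversion, the first term contributes
\[
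\E_{b\in\cB}\int_{0}^{1}w\bigl((b+y)Y/x\bigr)\,dy+O(x^{-1})=1+O(x^{-1}).
\]
The other terms contribute
\begin{equation}\label{eq:zeros}
\ll\sum_{\chi\bmod q_{1}}\ \sum_{|\gamma|\le2T_{1}}x^{\beta-1}+x^{-1/2}.
\end{equation}

We need two known facts about the zeros in \eqref{eq:zeros}. First, by the density
theorems of Huxley~\cite{Huxley} and Jutila~\cite{Jutila}, the number of them with
$\beta\ge\sigma$ is
\[
\ll(q_{1}T_{1})^{(12/5+\eps)(1-\sigma)}\le x^{(29/30)(1-\sigma)}
\qquad(\tfrac12\le\sigma\le1).
\]
Second, they all satisfy $\beta\le1-c(\log x)^{-4/5}$. For $\chi_{0}$ this follows
from the Vinogradov--Korobov region. For the other characters,
Iwaniec~\cite[Theorem~2]{Iwaniec} gives
\[
1-\beta\gg\bigl(\log g+(\mathcal{L}\log2\mathcal{L})^{3/4}\bigr)^{-1},\qquad
\mathcal{L}\coloneqq\log\bigl(q_{1}(|\gamma|+3)\bigr),
\]
apart from a possible real zero of a real character. Such a character has conductor
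dividing $8g$, so that this zero satisfies $1-\beta\gg1$.

The zeros with $\beta<\frac12$ contribute $O(x^{2/5-1/2}\log x)$ to
\eqref{eq:zeros}. Partial summation over the others completes the proof.
\end{proof}

\begin{theorem}\label{thm:PNT}
For every admissible set $\cA$, we have
\[
\sum_{n\in\cA}\Lambda(n)=\frac{g}{\varphi(g)}\,\#\cA\,
\Bigl(1+O\bigl(\exp(-c(\log x)^{1/5})\bigr)\Bigr),
\]
with constants depending only on $g$ and $\delta$.
\end{theorem}

\begin{proof}
Let $b\in\cB$, and let $n\asymp x$ be coprime to $g$. We use the truncated Perron
formula on the line $\Re s=1$ and the identity
$((b+1)^{s}-b^{s})/s=\int_{0}^{1}(b+y)^{s-1}dy$. They show that the indicator of
$bY\le n<(b+1)Y$ equals
\[
\frac1{2\pi}\int_{-T}^{T}\Bigl(\frac Yn\Bigr)^{1+it}\int_{0}^{1}(b+y)^{it}\,dy\,dt
+O\biggl(\sum_{j\in\{b,b+1\}}\min\Bigl(1,\frac{x}{T|n-jY|}\Bigr)\biggr).
\]
We multiply by $\Lambda(n)w(n/x)$ and sum over $n\equiv a+v\pmod q$. The resulting
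error is
\[
\ll\Bigl(1+\frac{x}{qT}\Bigr)(\log x)^{2}\ll\frac Yq\,x^{-\eta/2}.
\]
Next we detect the congruence by characters and sum over the progressions
\eqref{eq:progressions}, on which $w(n/x)=1$. By Lemma~\ref{lem:factor} and
$q/\varphi(q)=g/\varphi(g)$, we obtain
\[
\sum_{n\in\cA}\Lambda(n)=\frac{g}{\varphi(g)}\,\frac{\#\cA}{2\pi}
\int_{\fM\cup\fm}A(\chi)B(t)C(\chi)Y^{it}P_{\Lambda}(\chi,t)
+O(x^{-\eta/2}\#\cA).
\]
The theorem follows from Lemmas~\ref{lem:minor} and~\ref{lem:major}.
\end{proof}

\section{Application to the Hamming distance}\label{sec:app}

\begin{proof}[Proof of Theorems~\ref{thm:digits} and~\ref{thm:cover}]
Put $\alpha_{1}\coloneqq0.07246$, $\alpha_{2}\coloneqq0.1101$ and
$\delta\coloneqq10^{-4}$. Then
\[
H(\alpha_{1})=0.37503\ldots>\tfrac38,\qquad
H(\alpha_{2})=0.50021\ldots>\tfrac12+\delta .
\]
For fixed $0<\alpha<\frac12$, a Hamming ball of radius $\alpha\ell$ in
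$\{0,1\}^{\ell}$ has $2^{(H(\alpha)+o(1))\ell}$ elements. We can therefore fix
$\ell\ge14$ such that, with $g\coloneqq2^{\ell}$, the balls of radii
$\alpha_{1}\ell$ and $\alpha_{2}\ell$ have at least $g^{3/8}$ and $g^{1/2+\delta}$
elements respectively. We view these balls as subsets of $\{0,\ldots,g-1\}$. Each
contains two consecutive integers, since the last bit of its centre may be changed.

Given an $L$-bit integer $n_{0}$, let $k\coloneqq[(L-1)/(30\ell)]$,
$x\coloneqq g^{30k}$ and $b_{0}\coloneqq[n_{0}/x]$. Then $1\le b_{0}<g^{30}$ and
$x\asymp2^{L}$. We choose the digit sets as follows.
\begin{itemize}
\item For $i<3k$, keep the $i$th base-$g$ digit of $n_{0}$, except that the last bit
of $n_{0}$ is set to $1$.
\item For $3k\le i<11k$ and $26k\le i<30k$, take the ball of radius
$\alpha_{1}\ell$ about that digit.
\item For $11k\le i<14k$, take the ball of radius $\alpha_{2}\ell$ about it.
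\item For $14k\le i<26k$, take all digits.
\end{itemize}
The resulting set $\cA$ is admissible and consists of $L$-bit integers. Proper prime
powers contribute $O(x^{1/2})$ to the sum in Theorem~\ref{thm:PNT}, so $\cA$
contains $\gg\#\cA/L$ primes.

By Chernoff's bound, only $O(e^{-cL}\#\cA)$ elements of $\cA$ differ from $n_{0}$ in
more than a proportion $\frac12+10^{-5}$ of the $12k\ell$ free bits. After we remove
them, $\gg x^{3/5+\delta/10}/L$ primes remain, which is more than $2^{3L/5}$ for
large $L$. Each of them satisfies
\[
\dist(p,n_{0})\le1+\Bigl(\frac25\alpha_{1}+\frac1{10}\alpha_{2}
+\frac25\Bigl(\frac12+10^{-5}\Bigr)\Bigr)L=1+0.239998L\le0.24L-1 .
\]
This proves Theorem~\ref{thm:cover}. The choices $n_{0}=2^{L}-1$ and
$n_{0}=2^{L-1}$ give Theorem~\ref{thm:digits}.
\end{proof}

\section{An improvement under the Riemann hypothesis}\label{sec:RH}

For a function $f$ on $\Z/2^{m}\Z$, write
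$\widehat{f}(j)\coloneqq\E_{v}f(v)e(-jv/2^{m})$. We shall approximate the density of
$m$ biased bits by a nonnegative function whose Fourier coefficients have small
$\ell^{1}$-norm. We do so by truncating the spectrum of its square root. Squares of
functions with small spectrum are familiar from the linear programming bound for
codes~\cite{MRRW}. The bit-by-bit description of the spectrum below is that of
Griffiths and Niu~\cite{GN}.

\begin{lemma}\label{lem:entropy}
Let $\alpha\coloneqq0.39$ and $0\le v_{0}<2^{m}$, and put
\[
f(v)\coloneqq2^{m}\alpha^{\dist(v,v_{0})}(1-\alpha)^{m-\dist(v,v_{0})}
\qquad(0\le v<2^{m}).
\]
There is a function $\nu\ge0$ on $\Z/2^{m}\Z$ such that
\[
\E_{v}|\nu(v)-f(v)|\ll e^{-cm},\qquad
\sum_{j\bmod2^{m}}|\widehat{\nu}(j)|\le2^{0.121m},
\]
with absolute constants.
\end{lemma}

\begin{proof}
Let $h\coloneqq\sqrt f$ and $\kappa\coloneqq2\sqrt{\alpha(1-\alpha)}<1$. Let
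$\theta_{l}$ be the fractional part of $j/2^{l}$. Since $h$ is a product over the
bits of $v$, we have, whatever $v_{0}$ is,
\begin{equation}\label{eq:chain}
|\widehat{h}(j)|^{2}=\prod_{l=1}^{m}\frac{1+\kappa\cos2\pi\theta_{l}}{2}.
\end{equation}
Choose $j$ modulo $2^{m}$ at random with these probabilities. We have
$\theta_{l}=\theta_{l-1}/2$ or $(\theta_{l-1}+1)/2$ according to the next bit of
$j$, so that $\cos2\pi\theta_{l}=\pm\cos\pi\theta_{l-1}$. Hence $(\theta_{l})$ is a
Markov chain whose two transitions have probabilities
$(1\pm\kappa\cos\pi\theta_{l-1})/2$. For $y_{l}\coloneqq\cos^{2}\pi\theta_{l}$, this
gives
\begin{equation}\label{eq:moments}
\mathbf{E}(y_{l}\mid\theta_{l-1})=\frac{1+\kappa y_{l-1}}2,\qquad
4y_{l}(1-y_{l})=1-y_{l-1},
\end{equation}
where $\mathbf{E}$ denotes expectation.

Let $X_{l}$ be $-\log_{2}$ of the $l$th factor in \eqref{eq:chain}. It is bounded,
and $\mathbf{E}(X_{l}\mid\theta_{l-1})=1-G(\kappa^{2}y_{l-1})$, where
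\[
G(y)\coloneqq1-H\Bigl(\frac{1-\sqrt y}{2}\Bigr)
=\frac1{\log2}\sum_{r\ge1}\frac{y^{r}}{2r(2r-1)}.
\]
Let $\langle\cdot\rangle$ denote the expectation given $\theta_{s}$, averaged over
$s\le l<s+K$. By \eqref{eq:moments}, uniformly in $\theta_{s}$,
\[
\langle y\rangle=\frac1{2-\kappa}+O\Bigl(\frac1K\Bigr),\qquad
y^{*}\coloneqq\frac{\langle y^{2}\rangle}{\langle y\rangle}
=\frac{3+\kappa}4+O\Bigl(\frac1K\Bigr).
\]
Jensen's inequality gives $\langle y^{r}\rangle\ge\langle y\rangle(y^{*})^{r-1}$ for
integers $r\ge1$. The conditional mean of $(X_{s+1}+\cdots+X_{s+K})/K$ is therefore
at most
\[
1-\frac{4}{(2-\kappa)(3+\kappa)}\,G\Bigl(\frac{\kappa^{2}(3+\kappa)}4\Bigr)
+O\Bigl(\frac1K\Bigr).
\]
Here $\kappa^{2}=0.9516$, the fraction is $0.98210\ldots$, and the value of $G$ is
$0.89528\ldots$. So the bound is less than $0.1208$ for a large fixed $K$. The
Azuma--Hoeffding inequality, applied to consecutive blocks of length $K$, shows that
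$X_{1}+\cdots+X_{m}>0.121m$ has probability $O(e^{-cm})$.

Now let $\Xi$ be the set of $j$ with $|\widehat{h}(j)|^{2}\ge2^{-0.121m}$, and put
\[
h_{1}(v)\coloneqq\sum_{j\in\Xi}\widehat{h}(j)e(jv/2^{m}),\qquad
\nu\coloneqq|h_{1}|^{2}.
\]
We have just shown that $\E_{v}|h-h_{1}|^{2}\ll e^{-cm}$. Since $\E_{v}h^{2}=1$,
the first claim follows by the Cauchy--Schwarz inequality. The second follows from
\[
\sum_{j}|\widehat{\nu}(j)|\le\Bigl(\sum_{j\in\Xi}|\widehat{h}(j)|\Bigr)^{2}
\le\#\Xi\le2^{0.121m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
In this proof, let
\[
m\coloneqq[0.446L],\qquad Y\coloneqq2^{L-m},\qquad Z\coloneqq2^{L-2m},\qquad
X\coloneqq[n_{0}/Y]Y .
\]
Write the integers in $[X,X+Y)$ as $n=X+vZ+z$ with $0\le v<2^{m}$ and $0\le z<Z$,
and let $(v_{0},z_{0})$ correspond to $n_{0}$. Take $\nu$ from
Lemma~\ref{lem:entropy}. Fix a smooth function $w$ that is positive on $(0,1)$ and
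vanishes elsewhere, and let $\widehat{w}$ be its Fourier transform. For
$u\coloneqq(r-X)/Y$, define
\[
\Phi(r)\coloneqq w(u)\sum_{v\in\Z}\nu(v)\,w(2^{m}u-v)
=\sum_{j\in\Z}\widehat{\nu}(j)\,\widehat{w}(j/2^{m})\,w(u)e(ju).
\]
The second form is the Fourier expansion of the periodic sum over $v$. The range
$2^{m-2}\le v<2^{m-1}$ has probability at least $\alpha^{2}$ under the density $f$,
and so $\int\Phi(r)\,dr\gg Y$.

Put $\tau_{j}\coloneqq2\pi jX/Y$ and $E_{j}\coloneqq1+|j|2^{-m}$. Then
$w(u)e(ju)=(r/X)^{i\tau_{j}}w_{j}(u)$, where
\[
w_{j}(u)\coloneqq w(u)\exp\Bigl(i\tau_{j}\Bigl(\frac{uY}{X}
-\log\Bigl(1+\frac{uY}{X}\Bigr)\Bigr)\Bigr).
\]
Since $X/Y\asymp2^{m}$, we have $w_{j}''\ll E_{j}^{2}$. For a zero
$\rho=\frac12+i\gamma$ of $\zeta(s)$, the trivial bound and two integrations by
parts give
\[
\int w(u)e(ju)r^{\rho-1}\,dr\ll YX^{-1/2}E_{j}^{2}
\bigl(1+2^{-m}|\gamma+\tau_{j}|\bigr)^{-2}.
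\]
The sum of this over all zeros is $O(YX^{-1/2}2^{m}LE_{j}^{3})$. By the rapid decay
of $\widehat{w}$ and Lemma~\ref{lem:entropy},
\[
\sum_{j\in\Z}|\widehat{\nu}(j)\widehat{w}(j/2^{m})|E_{j}^{3}\ll2^{0.121m}.
\]
The explicit formula therefore gives
\begin{equation}\label{eq:RHsum}
\sum_{n}\Lambda(n)\Phi(n)=\int\Phi(r)\,dr+O\bigl(YL\,2^{1.121m-L/2}\bigr)\gg Y,
\end{equation}
because $1.121\cdot0.446=0.499966<\frac12$.

We have $0\le\Phi(n)\ll\nu(v)\le2^{0.121m}$. Hence the $O(LYX^{-1/2})$ proper prime
powers in $[X,X+Y)$ contribute $o(Y)$ to \eqref{eq:RHsum}. By
Lemma~\ref{lem:entropy} and Chernoff's bound, the integers with
\[
\dist(v,v_{0})>0.39m+10^{-5}L\qquad\text{or}\qquad
\dist(z,z_{0})>\tfrac12(L-2m)+10^{-5}L
\]
contribute $O(YLe^{-cL})$. Some prime in $[X,X+Y)$ thus satisfies neither
inequality. It has $L$ bits, and
\[
\dist(p,n_{0})\le\tfrac12L-0.61m+2\cdot10^{-5}L\le0.22796L+1\le0.228L .\qedhere
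\]
\end{proof}

\end{document}
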